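\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{tgtermes}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\dett}{\mathrm{det}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathsf{M}}

\title{Odd order hyperdeterminants of matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

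\begin{document}

\begin{abstract}
Cayley's combinatorial hyperdeterminant exists only in even order, where Amanov recently computed its value at the matrix multiplication tensor. In odd order, which includes the usual order three, general theory supplies a nonvanishing invariant only with an exponential degree bound. We show that in every odd order the $n\times n$ matrix multiplication tensor is detected by an invariant of degree $O(n^6)$, and in every larger degree divisible by $n^2$. For order three the known lower bound is $n^3$. We also evaluate the fundamental invariant of B\"urgisser and Ikenmeyer at every rectangular matrix multiplication tensor with a side at most two. The answer is a three-dimensional hook product. Whether the fundamental invariant itself is nonzero for square matrices of size $n\ge3$ remains open.
\end{abstract}
\maketitle

\section{Introduction}

Following Cayley \cite{cay}, we call a homogeneous polynomial on $\CC^{N_1}\otimes\cdots\otimes\CC^{N_d}$ a \textit{hyperdeterminant} if it is invariant under $\SL_{N_1}\times\cdots\times\SL_{N_d}$. For even $d$ and equal dimensions $N$, the simplest one is the combinatorial hyperdeterminant $\dett_d$, of degree $N$. Amanov \cite{am} showed that Frobenius' factorization of the group determinant holds for $\dett_d$ as well. The heart of his proof is the \textit{iterated matrix multiplication tensor} $\M_n^{(d)}\in(\CC^{n^2})^{\otimes d}$, that is, the multilinear form $\tr(X_1\cdots X_d)$ on $n\times n$ matrices. Write
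$$
h_{l\times m}=\prod_{i=1}^l\prod_{j=1}^m(i+j-1)
$$
for the product of the hook lengths of a rectangle.

\begin{theorem}[Amanov \cite{am}]
For even $d$ we have $\dett_d(\M_n^{(d)})=\pm\,h_{n\times n}^{\,d/2-1}$.
\end{theorem}

The odd case is left open in \cite{am}, and it contains the tensor $\M_n:=\M_n^{(3)}$ of complexity theory. This tensor is semistable \cite{bi,lys}, so some hyperdeterminant of positive degree is nonzero at it. Let $e(n)$ be the least such degree. B\"urgisser and Ikenmeyer \cite{bi} proved that $e(n)\ge n^3$ and checked equality for $n=2$. General degree bounds \cite{derk} give only an exponential upper bound, and we know of no polynomial one in the literature. We prove that the square of the lower bound is essentially enough.

\begin{theorem}[Main theorem]\label{th:main}
Let $d\ge3$ be odd and $n\ge2$. For every integer $s\ge n^2(n+1)^2$ there is a hyperdeterminant $\Delta$ of degree $n^2s$ on $(\CC^{n^2})^{\otimes d}$ with $\Delta(\M_n^{(d)})\ne0$. In particular,
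$$
n^3\ \le\ e(n)\ \le\ n^4(n+1)^2 .
$$
\end{theorem}

The degree of a hyperdeterminant on this space is always divisible by $n^2$. So from $n^4(n+1)^2$ on, every possible degree occurs. Multiplying one argument by a matrix $X$ multiplies the value of $\Delta$ by $\det(X)^{ns}$. Hence the factorization of \cite{am} for the matrix algebra holds for $\Delta$, with a nonzero constant.

Values of hyperdeterminants at $\M_n$ are signed counts, similar to the Alon--Tarsi count of Latin squares, and the difficulty is to exclude total cancellation. We do this in two steps. The first is to build an \textit{open} contraction, with some indices left free, in which exactly one term survives. The second is to show that an open contraction of this kind can always be closed without losing nonvanishing.

The closest earlier work concerns the Levi-Civita tensor. Yeliussizov \cite{yel} showed that some hyperdeterminant is nonzero there, and Ercan \cite{ercan} found one of quadratic degree. We take from \cite{ercan} the idea of arranging the contraction along a band, which has only one coloring of extremal weight. Ercan closes his band by a trace and controls it $2$-adically. Our second step is different and uses Schur--Weyl duality.

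\subsection{The fundamental invariant}
The \textit{rectangular matrix multiplication tensor} is
$$
\M_{l,m,n}=\sum_{i\in[l],\,j\in[m],\,k\in[n]}e_{jk}\otimes e_{ik}\otimes e_{ij}\ \in\ \CC^{mn}\otimes\CC^{ln}\otimes\CC^{lm}.
$$
The tensors $\M_{n,n,n}$ and $\M_n$ differ by a permutation of one basis, which changes hyperdeterminants at most by a sign. The main theorem carries over to all formats.

\begin{corollary}\label{cor:rect}
Let $q=\mathrm{lcm}(l,m,n)\ge 2$. For every $s\ge q^2(q+1)^2$, some hyperdeterminant of degree $q^2s$ is nonzero at $\M_{l,m,n}$.
\end{corollary}

The least positive degree of a hyperdeterminant on this space is $lmn$, and in that degree there is only one up to a scalar \cite{bi,ay,lzx}. It is the \textit{fundamental invariant} $F=F_{l,m,n}$, defined in \eqref{eq:F} below. The problem of deciding whether $F$ vanishes at the matrix multiplication tensor is studied in \cite{bi,lzx} and recalled in \cite{am}. Nonvanishing was verified by computer for the formats $(2,2,2)$ and $(2,2,3)$ in \cite{lzx}. We settle every format with a side at most two, with an exact value.

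\begin{theorem}\label{th:hook}
If $\min(l,m,n)\le2$, then
$$
F(\M_{l,m,n})=\prod_{i=1}^l\prod_{j=1}^m\prod_{k=1}^n(i+j+k-2).
$$
In particular, $lmn$ is the least positive degree of a hyperdeterminant that is nonzero at $\M_{l,m,n}$.
\end{theorem}

\begin{example}
For $n=1$ the product is $h_{l\times m}$, and for $n=2$ it is $h_{l\times m}^2\binom{l+m}{m}$. Thus $F(\M_{2,2,2})=1\cdot2^3\cdot3^3\cdot4=864$ and $F(\M_{3,2,2})=207360$.
\end{example}

\subsection{Square formats}
We do not decide whether $F(\M_n)\neq0$ for $n\ge3$, that is, whether $e(n)=n^3$. It is tempting to try a prime near $n$, as Drisko \cite{drisko} and Glynn \cite{glynn} did for the Alon--Tarsi conjecture. The next statement shows that a plain reduction modulo a prime $p\le 3n-2$ cannot succeed.

\begin{proposition}\label{prop:primes}
For all $l,m,n$, every prime $p\le l+m+n-2$ divides all coefficients of the polynomial $F_{l,m,n}$.
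\end{proposition}

These are exactly the prime divisors of the product in Theorem~\ref{th:hook}.

\vspace{0.5em}
Section~\ref{sec:pre} collects the classical facts that we use. Section~\ref{sec:odd} proves the main theorem and Corollary~\ref{cor:rect}. Section~\ref{sec:fund} treats the fundamental invariant and proves Theorem~\ref{th:hook} and Proposition~\ref{prop:primes}.

\section{Preliminaries}\label{sec:pre}
We write $[n]=\{1,\ldots,n\}$.

\subsection{Tensors and hyperdeterminants}
Let $V=\CC^N$. A tensor is identified both with its hypermatrix and with a multilinear form $T$ on $V\times\cdots\times V$. A homogeneous polynomial of degree $k$ on $V$ is identified with its polarization, a symmetric element of $(V^*)^{\otimes k}$. An entry of the polarization is nonzero exactly when the corresponding monomial occurs in the polynomial.

The \textit{Levi-Civita tensor}
$$
\varepsilon=\sum_{\sigma\in S_N}\sgn(\sigma)\,e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(N)}\in V^{\otimes N}
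$$
is $\SL(V)$-invariant. Contraction with $k$ of its positions is a map $(V^*)^{\otimes k}\to V^{\otimes(N-k)}$. It factors through $\Lambda^kV^*$ and is injective on that space.

The following facts are standard \cite{gw}. The symmetric group acts on tensor powers by permuting positions.

\begin{proposition}\label{prop:classical}\
\begin{enumerate}
\item[(a)] The space $(V^{\otimes D})^{\SL(V)}$ is zero unless $D=sN$. In that case it is spanned by the permutations of $\varepsilon^{\otimes s}$ and is an irreducible $S_D$-module.
\item[(b)] The hyperdeterminants of degree $D$ on $d$-linear forms on $V$ are spanned by the functions $T\mapsto T^{\otimes D}(\eta_1,\ldots,\eta_d)$, where $\eta_i\in(V^{\otimes D})^{\SL(V)}$.
\item[(c)] The operators on $(\CC^n)^{\otimes r}$ that commute with $\SU(n)$ are the linear combinations of permutations.
\item[(d)] For $N\ge m$, the polynomials $f$ on $N\times m$ matrices with $f(Xg)=\det(g)^lf(X)$ for all $g\in\mathrm{GL}_m$ form an irreducible $\SU(N)$-module of dimension
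$$
\frac1{h_{l\times m}}\prod_{i=1}^l\prod_{j=1}^m(N-m+i+j-1).
$$
\end{enumerate}
\end{proposition}

\subsection{The Fischer product}
For polynomials $f,g$ put $\langle f,g\rangle=(\bar g(\partial)f)(0)$. This Hermitian product is invariant under unitary changes of variables. For an $N\times N$ matrix of variables $X$, Cayley's identity \cite{css} says that
$$
\det(\partial)\det(X)^l=l(l+1)\cdots(l+N-1)\det(X)^{l-1}.
$$
Iterating it gives
\begin{equation}\label{eq:cayley}
\|\det(X)^l\|^2=h_{l\times N}.
\end{equation}

\section{Matrix algebra tensor of odd order}\label{sec:odd}

In this section $n\ge2$, $N=n^2$ and $V=\Mat_n(\CC)$. A tensor $T=(T_{\alpha\beta\gamma})\in(\CC^N)^{\otimes3}$ defines a pencil of $N\times N$ matrices
$$
L_T(y)_{\gamma\beta}=\sum_\alpha y_\alpha T_{\alpha\beta\gamma},\qquad y\in V.
$$
The second and third copies of $\SL_N$ act on the pencil by right and left multiplication. For $T=\M_{n,n,n}$ we have $L_T(y)=I_n\otimes y$, and therefore
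\begin{equation}\label{eq:pencil}
\det L_T(y)=\det(y)^n,\qquad \adj\,L_T(y)=I_n\otimes\xi(y),
\end{equation}
where $\xi(y)=\det(y)^{n-1}\adj(y)$ and $\adj$ is the adjugate matrix. The entries of $n\,\xi(y)$ are the first partial derivatives of $\det(y)^n$.

\subsection{Closing a contraction}
A \textit{pattern of size $s$} consists of a set of $s$ \textit{columns} and subsets $C_0,\ldots,C_{s-1}$ of it, such that
\begin{itemize}
\item each $C_t$ has $N$ or $N-1$ elements;
\item each column $x$ belongs to $k_x\le N$ of the sets $C_t$.
\end{itemize}
Call the index $t$ \textit{closed} if $|C_t|=N$ and \textit{open} otherwise. If there are $r$ open indices, then
\begin{equation}\label{eq:vacant}
\sum_x(N-k_x)=sN-\sum_t|C_t|=r.
\end{equation}

A \textit{filling} of the pattern assigns the form $f_t=\det(y)^n$ to each closed $t$, and one first partial derivative $f_t$ of $\det(y)^n$ to each open $t$. We regard $f_t$ as a symmetric tensor with positions indexed by $C_t$. In $f_0\otimes\cdots\otimes f_{s-1}$, wedge together the positions that belong to the same column, in increasing order of $t$. This gives an element
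$$
\Phi\in\bigotimes_x\Lambda^{k_x}V^*.
$$
The pattern is \textit{good} if $\Phi\ne0$ for some filling.

\begin{lemma}\label{lem:close}
If there is a good pattern of size $s$, then some hyperdeterminant of degree $sN$ is nonzero at $\M_n$.
\end{lemma}

\begin{proof}
We first construct a family of hyperdeterminants. Let $t_1<\cdots<t_r$ be the open indices. Let $y_0,\ldots,y_{s-1}$ and $z_1,\ldots,z_r$ be variables in $V$. For $\pi\in S_r$ put
$$
G_\pi(T)=\prod_{t\text{ closed}}\det L_T(y_t)\ \cdot\
\tr\Big(\pi\circ\bigotimes_{a=1}^r\adj\big(L_T(y_{t_a})\big)L_T(z_a)\Big).
$$
If $L_T$ is replaced by $gL_Th$ with $g,h\in\SL_N$, each matrix inside the trace is conjugated by $h$. So $G_\pi(T)$ is invariant under the second and third copies of $\SL_N$. It has degree $sN$ in $T$, degree $|C_t|$ in $y_t$, and degree one in each $z_a$.

Attach a copy of $\varepsilon$ to every column, and let $\eta\in V^{\otimes sN}$ be their product. In the copy attached to $x$, label the first $k_x$ positions by the pairs $(x,t)$ with $x\in C_t$, in increasing order of $t$. By \eqref{eq:vacant}, exactly $r$ positions of $\eta$ stay \textit{vacant}; number them $1,\ldots,r$. For $\sigma\in S_r$, let $\eta_\sigma$ be obtained by permuting the vacant positions by $\sigma$. Evaluate the polarization of $G_\pi(T)$ at $\eta_\sigma$, matching the positions $(x,t)$ with $y_t$ and the $a$-th vacant position with $z_a$. Call the result $\Delta_{\pi,\sigma}(T)$. Since $\eta_\sigma$ is $\SL(V)$-invariant, $\Delta_{\pi,\sigma}$ is a hyperdeterminant of degree $sN$.

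Now let $T=\M_{n,n,n}$. Contract the labelled positions of $\eta$ with $\det(y_t)^n$ for closed $t$, and with the matrix-valued form $\xi(y_t)$ for open $t$. The result is a tensor
$$
w=\sum_\nu\Xi_\nu\otimes Z_\nu\in V^{\otimes r}\otimes V^{\otimes r}.
$$
Here $\Xi_\nu$ collects the values of the $r$ copies of $\xi$, and $Z_\nu$ occupies the vacant positions. Taking one entry of each copy of $\xi$ amounts to choosing a filling. The corresponding component of $w$ is $n^{-r}$ times the image of $\Phi$ under the injective contractions with $\varepsilon$. As the pattern is good, $w\ne0$.

Identify $V^{\otimes r}$ with $\End(E)$, where $E=(\CC^n)^{\otimes r}$, and define a bilinear form on $\End(E)$ by
$$
b(R,S)=\sum_\nu\tr(R\,\Xi_\nu\,S\,Z_\nu).
$$
Matrix units $R,S$ recover every coordinate of $w$, so $b\neq0$. By \eqref{eq:pencil}, the factors $I_n$ contribute $n^{c(\pi)}$ to the trace in $G_\pi$, where $c(\pi)$ is the number of cycles of $\pi$. Hence
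\begin{equation}\label{eq:value}
\Delta_{\pi,\sigma}(\M_{n,n,n})=n^{c(\pi)}\sum_\nu\tr(\pi\,\Xi_\nu\,\sigma Z_\nu\sigma^{-1})=n^{c(\pi)}\,b(\sigma^{-1}\pi,\sigma).
\end{equation}

For $g,h\in\SU(n)$, the map $y\mapsto gyh$ has determinant one on $V$ and so fixes $\eta$. It also preserves $\det(y)$, and $\xi(gyh)=h^{-1}\xi(y)g^{-1}$. Letting $g$ and $h$ act diagonally on $E$, we get
$$
w=\sum_\nu h^{-1}\Xi_\nu g^{-1}\otimes gZ_\nu h,\qquad\text{so}\qquad b(R,S)=b(hRh^{-1},\,g^{-1}Sg).
$$
Average over $g$ and $h$ independently. This shows that $b(R,S)=b(R',S')$, where $R'$ and $S'$ commute with $\SU(n)$. By Proposition~\ref{prop:classical}(c), they are combinations of permutations. Since $b\ne0$, there are $\rho,\sigma\in S_r$ with $b(\rho,\sigma)\ne0$. By \eqref{eq:value}, the hyperdeterminant $\Delta_{\sigma\rho,\sigma}$ is nonzero at $\M_{n,n,n}$.
\end{proof}

\begin{remark}
Determinants and traces of this form are the usual semi-invariants of matrix tuples \cite{procesi,dz}. The point of the lemma is that each adjugate gives up only one position. The factor $I_n$ then contributes a nonzero scalar, and the two permutations $\pi,\sigma$ suffice to control row and column indices independently.
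\end{remark}

\subsection{A band with one coloring}
We now construct good patterns. Number the rows and columns of $y$ from $0$ to $n-1$. Call a pair $(i,j)$ a \textit{color}, and give it the weight $\wt(i,j)=ni+j$. Distinct colors have distinct weights. All monomials of $\det(y)$ have the same total weight. The same then holds for $\det(y)^n$ and for each of its partial derivatives. Such weight functions are familiar from Strassen's tight tensors \cite{strassen}.

\begin{lemma}\label{lem:band}
For every $s\ge n^2(n+1)^2$ there is a good pattern of size $s$.
\end{lemma}

\begin{proof}
Start with infinitely many columns $(u,v)\in\mathbb Z\times[n]$, and think of $t$ as time. Declare that column $(u,v)$ \textit{receives} the color $(i,j)$ at time
\begin{equation}\label{eq:time}
t=nu+(n+1)i+j.
\end{equation}
This schedule has two properties.
\begin{enumerate}
\item[(i)] A column receives its $N$ colors at distinct times, in increasing order of weight. These times lie in the interval $[nu,\ nu+n^2+n-2]$.
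\item[(ii)] At each time $t$, exactly $N$ columns receive a color. These colors form the monomial
$$
\mu_t=\prod_{i=0}^{n-1}y_{i,\,(t-i)\bmod n}^{\,n},
$$
which has coefficient $\pm1$ in $\det(y)^n$.
\end{enumerate}
Property (i) is clear from \eqref{eq:time}. For (ii), given $t$ and $i$, equation \eqref{eq:time} has a unique solution $(u,j)$, and $j\equiv t-i\pmod n$. Different $i$ give different $u$ by (i), and each $u$ accounts for $n$ columns. Finally, $\mu_t$ is the $n$-th power of one monomial of the determinant, and it arises in $\det(y)^n$ in no other way.

Keep only the times $0,\ldots,s-1$ and the columns that receive a color at one of them. By (i), these columns satisfy $-n\le u\le(s-1)/n$, so there are at most $s+n^2+n-1$ of them. Delete the $n^2+n-1$ columns
$$
\big((n+1)q,\,1\big),\qquad 0\le q\le n^2+n-2.
$$
By (i), their time intervals are pairwise disjoint. They lie in $[0,s-1]$ because $s\ge n^2(n+1)^2$. At most $s$ columns remain, and we add unused columns to make exactly $s$. Let $C_t$ be the set of remaining columns that receive a color at time $t$. Each time has lost at most one column, so this is a pattern of size $s$.

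If $t$ is open, let $f_t$ be the derivative of $\det(y)^n$ in the color that the deleted column received at time $t$. For $x\in C_t$, let $\kappa(x,t)$ be the color that $x$ receives at time $t$. By (ii), the monomial $\prod_{x\in C_t}y_{\kappa(x,t)}$ occurs in $f_t$ for every $t$.

Consider the coefficient in $\Phi$ of the basis vector
$$
\bigotimes_x\ \bigwedge_{t:\,x\in C_t}y_{\kappa(x,t)}.
$$
It is a signed sum over the colorings $\kappa'$ obtained from $\kappa$ by permuting the colors within each column. The term of $\kappa'$ is nonzero exactly when $\prod_{x\in C_t}y_{\kappa'(x,t)}$ occurs in $f_t$ for every $t$. Since all monomials of $f_t$ have the same weight, such a coloring satisfies
$$
\sum_t\sum_{x\in C_t}t\cdot\wt\,\kappa'(x,t)=\sum_t\sum_{x\in C_t}t\cdot\wt\,\kappa(x,t).
$$
In each column, $\wt\,\kappa(x,t)$ increases strictly with $t$ by (i). By the rearrangement inequality, any $\kappa'\ne\kappa$ makes the left side strictly smaller than the right side. So $\kappa$ gives the only nonzero term, and $\Phi\ne0$.
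\end{proof}

\begin{example}
For $n=2$, the columns $(u,1)$ and $(u,2)$ receive the colors $00,01,10,11$ at the times $2u$, $2u+1$, $2u+3$, $2u+4$. The monomial $\mu_t$ is $y_{00}^2y_{11}^2$ at even times and $y_{01}^2y_{10}^2$ at odd times.
\end{example}

\subsection{Higher order and rectangular formats}
\begin{proof}[Proof of Theorem~\ref{th:main}]
For $d=3$, combine Lemmas~\ref{lem:close} and~\ref{lem:band}. The lower bound on $e(n)$ is from \cite{bi}. It remains to pass from $d$ to $d+2$ in the same degree $D=sN$.

Let $\mathcal E=(V^{\otimes D})^{\SL(V)}$, viewed as a space of operators on $(\CC^n)^{\otimes D}$. Then
$$
(\M_n^{(d)})^{\otimes D}(\eta_1,\ldots,\eta_d)=\tr(\eta_1\cdots\eta_d).
$$
By Proposition~\ref{prop:classical}(b), the claim for $d$ says that this trace is nonzero for some $\eta_i\in\mathcal E$.

The space $\mathcal E$ is closed under taking adjoints, because $\varepsilon$ is real and transposition of matrices multiplies it by $\pm1$. Every element of $\mathcal E$ is unchanged by left and right multiplication by $g^{\otimes D}$ with $g\in\SU(n)$. It is therefore an operator on the space $E_0$ of $\SL_n$-invariant vectors, extended by zero on $E_0^\perp$.

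Let $(\zeta_a)$ be an orthonormal basis of $\mathcal E$ for the Hilbert--Schmidt product. Conjugation by $S_D$ acts unitarily on $\mathcal E$, so $\sum_a\zeta_a\zeta_a^*$ commutes with $S_D$. By Proposition~\ref{prop:classical}(a) and Schur's lemma, it acts on $E_0$ as a scalar $\lambda>0$. Hence
$$
\sum_a\tr(\eta_1\cdots\eta_d\,\zeta_a\zeta_a^*)=\lambda\,\tr(\eta_1\cdots\eta_d)\ne0.
$$
One of the terms on the left is nonzero, which is the claim for $d+2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rect}]
Put $\M'=\M_{q/l,\,q/m,\,q/n}$. The Kronecker product $\M_{l,m,n}\boxtimes\M'$ is $\M_{q,q,q}$ up to permutations of the bases. Let $\Delta$ be given by Theorem~\ref{th:main} for $\M_q$. Then $T\mapsto\Delta(T\boxtimes\M')$ is a hyperdeterminant of the same degree, since $\det(g\otimes I)=1$ whenever $\det g=1$. It is nonzero at $\M_{l,m,n}$.
\end{proof}

\section{The fundamental invariant}\label{sec:fund}

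Let $B=[l]\times[m]\times[n]$, with elements $u=(a,b,c)$. For a map $\alpha:B\to[m]\times[n]$, let $\sgn_1(\alpha)$ be the sign of the map $u\mapsto(a,\alpha(u))$ if it is a permutation of $B$, and zero otherwise. Define $\sgn_2(\beta)$ for $\beta:B\to[l]\times[n]$ and $\sgn_3(\gamma)$ for $\gamma:B\to[l]\times[m]$ in the same way, keeping the second and the third coordinate respectively. The fundamental invariant is
\begin{equation}\label{eq:F}
F(T)=\sum_{\alpha,\beta,\gamma}\sgn_1(\alpha)\,\sgn_2(\beta)\,\sgn_3(\gamma)\prod_{u\in B}T_{\alpha(u),\beta(u),\gamma(u)}.
\end{equation}
At the matrix multiplication tensor this becomes
\begin{equation}\label{eq:signed}
F(\M_{l,m,n})=\sum_{(i,j,k):B\to B}\sgn(\pi_1)\,\sgn(\pi_2)\,\sgn(\pi_3),
\end{equation}
where
$$
\pi_1(u)=(a,j(u),k(u)),\quad \pi_2(u)=(i(u),b,k(u)),\quad \pi_3(u)=(i(u),j(u),c),
$$
and a map that is not a permutation has sign zero. The sum is symmetric in $l,m,n$.

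\begin{remark}
The sum \eqref{eq:signed} is also the value of $\dett_4$ at the tetrahedron tensor $\sum e_{abc}\otimes e_{ajk}\otimes e_{ibk}\otimes e_{ijc}$. For $n=1$ and $l=m$ this tensor is $\M^{(4)}_m$ up to reordering. So Theorem~\ref{th:hook} contains the case $d=4$ of Amanov's formula.
\end{remark}

\subsection{Partial transposition}
Let $X=(x_{(b,c),(j,k)})$ be an $mn\times mn$ matrix of variables. View it as an $n\times n$ array of $m\times m$ blocks $X_{ck}$. Let $X^\Gamma$ be obtained by transposing every block in place. Thus $x_{(b,c),(j,k)}$ stands in row $(j,c)$ and column $(b,k)$ of $X^\Gamma$. Put
$$
P=\det X,\qquad Q=\det X^\Gamma.
$$

\begin{lemma}\label{lem:PQ}
For all $l,m,n$ we have $F(\M_{l,m,n})=\langle P^l,Q^l\rangle$.
\end{lemma}

\begin{proof}
Indexing the $l$ factors of $P^l$ by $a$, we get
$$
P^l=\sum_{j,k}\sgn(\pi_1)\prod_{u\in B}x_{(b,c),(j(u),k(u))}.
$$
Apply $Q(\partial)^l$ to one of these products. By the Leibniz rule, each factor $u$ is differentiated by one of the $l$ copies of $Q(\partial)$, say by the copy $i(u)$. Each copy must take one variable from every row and one from every column of $X^\Gamma$. These two conditions say that $\pi_3$ and $\pi_2$ are permutations. The product of the resulting $l$ signs is $\sgn(\pi_2\pi_3^{-1})$. Summing over $i,j,k$ gives \eqref{eq:signed}.
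\end{proof}

Consider polynomials in one block column $(X_{1k},\ldots,X_{nk})$, which is an $mn\times m$ matrix. Let $W$ be the module of Proposition~\ref{prop:classical}(d) with $N=mn$, so that $P^l\in W^{\otimes n}$. We use two operators on such polynomials:
\begin{itemize}
\item $\tau$ transposes each of the $n$ blocks;
\item $\Pi$ averages over the left multiplication of all $n$ blocks by one $g\in\SU(m)$.
\end{itemize}
The first is a unitary involution, and the second is an orthogonal projection that preserves $W$. The image $\mathcal I=\Pi W$ consists of the polynomials of degree $lm$ in $n$ matrices that are invariant under both left and right multiplication by $\SL_m$. In particular, $\tau$ preserves $\mathcal I$.

We have $Q^l=\tau^{\otimes n}P^l$. Since $\tau$ exchanges left and right multiplication, $Q^l$ is fixed by $\Pi^{\otimes n}$. Lemma~\ref{lem:PQ} therefore gives
\begin{equation}\label{eq:tau}
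F(\M_{l,m,n})=\langle\Pi^{\otimes n}P^l,\ \tau^{\otimes n}P^l\rangle=\langle(\tau\Pi)^{\otimes n}P^l,\ P^l\rangle.
\end{equation}

\subsection{Pencils}
The signs in \eqref{eq:tau} come from the eigenvalue $-1$ of $\tau$. For two matrices this eigenvalue does not occur on $\mathcal I$. This follows from the classical description of the invariants of a pencil, whose proof we include.

\begin{lemma}\label{lem:pencil}
For $n=2$, the operator $\tau$ is the identity on $\mathcal I$, and $\dim\mathcal I=\binom{l+m}{m}$.
\end{lemma}

\begin{proof}
Every $f\in\mathcal I$ satisfies $f(gYh,gZh)=\det(gh)^lf(Y,Z)$ for $g,h\in\mathrm{GL}_m$. A generic pair $(Y,Z)$ is equivalent to some $(I,\mathrm{diag}(x))$. So $f$ is determined by the symmetric polynomial $\varphi(x)=f(I,\mathrm{diag}(x))$. Taking $g$ diagonal shows that, on diagonal pairs, $f$ is homogeneous of degree $l$ in each pair of entries $(Y_{ii},Z_{ii})$. Hence $\varphi$ has degree at most $l$ in each $x_i$, and $\dim\mathcal I\le\binom{l+m}m$.

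The $m+1$ coefficients of $\det(Y+tZ)$ restrict to the elementary symmetric polynomials $e_0,\ldots,e_m$ in $x$. The monomials of degree $l$ in these coefficients are therefore $\binom{l+m}m$ independent elements of $\mathcal I$. They form a basis, and each of them is fixed by $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hook}]
By symmetry we may assume $n\le2$. If $n=1$, then $Q=P$, and Lemma~\ref{lem:PQ} with \eqref{eq:cayley} gives the value $h_{l\times m}$.

Let $n=2$. By \eqref{eq:tau} and Lemma~\ref{lem:pencil},
$$
F(\M_{l,m,2})=\langle(\Pi\otimes\Pi)P^l,\ P^l\rangle.
$$
The vector $P^l\in W\otimes W$ is invariant under the diagonal action of $\SU(2m)$, and this has two consequences. First, $(1\otimes g)P^l=(g^{-1}\otimes1)P^l$. Averaging over the subgroup $\SU(m)$ gives $(1\otimes\Pi)P^l=(\Pi\otimes1)P^l$, so $(\Pi\otimes\Pi)P^l=(\Pi\otimes1)P^l$. Second, the functional $R\mapsto\langle(R\otimes1)P^l,P^l\rangle$ on $\End(W)$ is invariant under conjugation by $\SU(2m)$. As $W$ is irreducible, it equals $\|P^l\|^2\,\tr(R)/\dim W$. Taking $R=\Pi$, we obtain
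$$
F(\M_{l,m,2})=h_{l\times2m}\,\frac{\dim\mathcal I}{\dim W}.
$$
By Proposition~\ref{prop:classical}(d),
$$
\dim W=\frac1{h_{l\times m}}\prod_{i=1}^l\prod_{j=1}^m(m+i+j-1)=\frac{h_{l\times2m}}{h_{l\times m}^2}.
$$
Since $\prod_{i,j}(i+j)/(i+j-1)$ telescopes to $\binom{l+m}m$, we conclude that
$$
F(\M_{l,m,2})=h_{l\times m}^2\binom{l+m}{m}=\prod_{i=1}^l\prod_{j=1}^m(i+j-1)(i+j).
$$
This is the stated product.
\end{proof}

\begin{remark}
There is a quick consistency check for $m=n=2$. After a unitary change of variables, $Q$ is invariant under $\mathrm{SO}_4\times\mathrm{SO}_4$. As $\langle P,Q\rangle=12$ and $\|P\|^2=24$, we get $Q=\frac12P+G$, with $G$ invariant under $\mathrm O_4\times\mathrm O_4$. Odd powers of $G$ do not contribute to $\langle P^l,Q^l\rangle$. The value $864$ at $l=2$ thus gives $\langle P^2,G^2\rangle=144$. By Cayley's identity, the value at $l=3$ is $\frac18h_{3\times4}+\frac32\cdot360\cdot144=207360$, as the theorem predicts.
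\end{remark}

\begin{remark}
For three or more matrices, $\tau$ acts nontrivially on $\mathcal I$ in general, and \eqref{eq:tau} is a difference of two squared norms. We make no claim about the product formula when $l,m,n\ge3$.
\end{remark}

\subsection{Prime divisors}
The last proof is a cancellation along the orbits of an element of order $p$, in the spirit of \cite{drisko}. We use a unipotent matrix in place of a permutation.

\begin{proof}[Proof of Proposition~\ref{prop:primes}]
Work over $K=\mathbb F_p$, with the entries of $T$ as indeterminates. Let $\Lambda$ be the exterior algebra, with coefficients in $K[T]$, of
$$
(K^l\otimes K^{mn})\oplus(K^m\otimes K^{ln})\oplus(K^n\otimes K^{lm}).
$$
Put $U=K^l\otimes K^m\otimes K^n$ and define a linear map $\theta:U\to\Lambda^3$ by
$$
\theta(x\otimes y\otimes z)=\sum_{\alpha,\beta,\gamma}T_{\alpha\beta\gamma}\,(x\otimes e_\alpha)\wedge(y\otimes e_\beta)\wedge(z\otimes e_\gamma).
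$$
The values of $\theta$ have odd degree and so square to zero. Hence $\theta$ extends to a homomorphism from the exterior algebra of $U$ to $\Lambda$, equivariant for $\mathrm{GL}_l\times\mathrm{GL}_m\times\mathrm{GL}_n$. By \eqref{eq:F}, it sends the top form of $U$ to $\pm F(T)$ times the top form of $\Lambda$. We show that this image is zero.

Choose positive integers $l'\le l$, $m'\le m$, $n'\le n$ with $l'+m'+n'=p+2$. All of them are at most $p$, and at least one is less than $p$; say $m'<p$. Let $g_1,g_2,g_3$ be unipotent matrices on $K^l,K^m,K^n$ with one Jordan block of size $l',m',n'$ respectively, and all other blocks of size one. Then $g=(g_1,g_2,g_3)$ satisfies $g^p=1$. On $U$ we have
$$
(g-1)^{p-1}=\binom{p-1}{l'-1,\,m'-1,\,n'-1}\,(g_1-1)^{l'-1}\otimes(g_2-1)^{m'-1}\otimes(g_3-1)^{n'-1}\ne0.
$$
So $g$ has a Jordan block of size $p$ on $U$. The top form of $U$ can therefore be written as $v\wedge gv\wedge\cdots\wedge g^{p-1}v\wedge\omega$. Here $\omega$ is a top form of a $g$-stable complement of the block, and so it is fixed by $g$.

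Write $\theta(v)=\sum_\nu\psi_\nu$, where each $\psi_\nu$ is a multiple of a product of three vectors, one from each summand. The image of the top form is
$$
\sum_{\nu_0,\ldots,\nu_{p-1}}\psi_{\nu_0}\wedge g\psi_{\nu_1}\wedge\cdots\wedge g^{p-1}\psi_{\nu_{p-1}}\wedge\theta(\omega).
$$
Each term has top degree, so it is fixed by the unipotent element $g$. On the other hand, $g$ shifts the tuple $(\nu_0,\ldots,\nu_{p-1})$ cyclically, with the sign $(-1)^{p-1}=1$ in $K$. The terms with nonconstant tuples thus cancel in groups of $p$. A term with a constant tuple contains the product $f\wedge gf\wedge\cdots\wedge g^{p-1}f$ for some $f\in K^m\otimes K^{ln}$. These $p$ vectors span a space of dimension at most $m'<p$, so this term vanishes too.
\end{proof}

\end{document}
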